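\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\def\one{\mathbf{1}}

\title{Site recurrence of annihilating random walks\\ with arbitrary jump rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study annihilating random walks in which every particle has its own jump rate. Starting with one particle per site of $\Z^d$ and i.i.d.\ rates with any law on $(0,\infty)$, we prove that almost surely every site is visited at arbitrarily large times. This answers the recurrence question posed for this model by Benjamini, Foxall, Gurel-Gurevich, Junge, and Kesten. We also prove recurrence for systems with several species, including $A+B\to\emptyset$, on unimodular random graphs of bounded degree, and on all infinite graphs of bounded degree when the rates are equal. The proofs estimate the first two moments of the number of particles that are pivotal for a visit, using martingales that do not depend on how fast the particles move.
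\end{abstract}

\section{Introduction}

A particle system is \emph{site recurrent} if, almost surely, every site is entered by a particle at arbitrarily large times. For random walks that annihilate when they meet, the question of site recurrence goes back to Erd\H{o}s and Ney \cite{EN}. It was answered on $\Z$ in \cite{Ade,Loo,Sch}, and on $\Z^d$ by Griffeath \cite{Gri} and Arratia \cite{Arr}. The proofs on $\Z^d$ pass through coalescing random walks and the voter model. Coalescing walks are now known to be site recurrent on every graph of bounded degree \cite{BFGJK} and on unimodular random graphs of finite expected degree \cite{FHJ}.

The duality with the voter model is lost once the particles are not all alike. The best studied example is the two-species system $A+B\to\emptyset$ \cite{BL,JJLS}. Cabezas, Rolla, and Sidoravicius \cite{CRS} proved its site recurrence, with two possibly different jump rates, on generously transitive graphs, in which any two vertices are exchanged by an automorphism. For the case where one species does not move, see also \cite{DGJLS,BP}.

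Another example is a single species whose particles have different rates. Its kinetics were studied non-rigorously by Krapivsky, Ben-Naim, and Redner \cite{KBR}. Benjamini, Foxall, Gurel-Gurevich, Junge, and Kesten \cite[Question (d)]{BFGJK} asked whether such a system is site recurrent on $\Z^d$.

To state our first result, place one particle at every site of $\Z^d$ and give the particles independent rates with a common law $\nu$. Each particle performs a continuous-time simple random walk at its own rate. When a particle lands on another one, both are removed.

\begin{theorem}\label{t:main}
For every $d\ge1$ and every probability measure $\nu$ on $(0,\infty)$, this system is well defined and site recurrent.
\end{theorem}

\begin{remark}
In \cite{BFGJK} the mean holding times are uniform on $(0,1)$. The rates then have infinite mean, which is why existence is part of the statement. The theorem equally covers rates that are uniform on $(0,1)$. The authors of \cite{BFGJK} also ask about the limiting speed of the particles that visit the origin. We do not address that question.
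\end{remark}

We now describe a more general model. Let $G=(V,E)$ be an infinite connected graph with degrees at most $\Delta$. Fix a standard Borel probability space of \emph{types}, a measurable rate function $r$ on it with values in $(0,1]$, and a symmetric measurable relation that specifies which pairs of types \emph{react}. Each site independently holds one particle with probability $p\in(0,1]$ and is otherwise empty. Particles have independent types and independent uniform \emph{ranks} in $[0,1]$. A particle of type $\theta$ jumps at rate $r(\theta)$ to a uniformly chosen neighbor. If it lands among particles with which it reacts, it is removed together with the one of highest rank.

Throughout the paper we assume:
\begin{itemize}
\item[(S)] There is $r_0>0$ such that every type of rate less than $r_0$ reacts with all types.
\end{itemize}
This holds for a single species, and it holds for any reaction rule when the rates are bounded away from zero. Some of our results also use the following condition.
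\begin{itemize}
\item[(V)] Either $p<1$, or the system is $A+B\to\emptyset$: there are two types, both of positive probability, and two particles react exactly when their types differ.
\end{itemize}

\begin{theorem}\label{t:uni}
The system is almost surely site recurrent in each of the following cases.
\begin{itemize}
\item[\textup{(a)}] $G$ is a unimodular random graph and \textup{(V)} holds.
\item[\textup{(b)}] $G$ is $\Z^d$, $d\ge 1$, or a transient unimodular transitive graph.
\end{itemize}
\end{theorem}

When all particles have the same rate, the graph needs no symmetry.

\begin{theorem}\label{t:all}
If $r$ is constant and \textup{(V)} holds, the system is site recurrent on every infinite connected graph of bounded degree.
\end{theorem}

\begin{corollary}
The system $A+B\to\emptyset$, with both species present, is site recurrent for any two positive rates on every infinite unimodular random graph of bounded degree. For equal rates, it is site recurrent on every infinite connected graph of bounded degree.
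\end{corollary}

The first class includes the infinite clusters of Bernoulli percolation on Cayley graphs. Our results do not contain all of \cite{CRS}, which also allows long jumps, several initial particles per site, and an immobile species. We do not know whether Theorem \ref{t:all} extends to unequal rates.

\bigskip

\noindent\textbf{Proof overview.} Call a particle \emph{pivotal} for a jump if its presence at time zero decides whether that jump takes place. Adding one particle changes the system, at each later time, in exactly one particle. The position of this discrepancy is a \emph{tracer}, a device that we take from \cite{BL,CRS}. A particle is pivotal for the jumps made by its tracer. Counting pivotal inputs is a standard method in noise sensitivity \cite{BKS}, and their mean number is bounded by a martingale argument for the voter model in \cite{AABR}. Here we need two moments of this number.

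A tracer follows a simple random walk path, but its speed depends on the whole system. We therefore measure its age by its number of steps, and use only estimates that hold for every non-anticipating timing of those steps. For two tracers, such an estimate follows from the fact that the Green function is harmonic in each variable separately. This is the analogue of the potential that Coppersmith, Tetali, and Winkler \cite{CTW} used for two walks moved by an adversary.

In Section \ref{s:vac} we show that the number of pivotal particles for the jumps out of a site, discounted at age $n$, has mean of order $n$ and second moment $O(n^2)$. When every site is occupied we cannot add a particle, so we resample one instead. This creates two tracers that may cancel, and is treated in Section \ref{s:full}. Section \ref{s:fast} removes the upper bound on the rates.

\section{Preliminaries}\label{s:pre}

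\noindent\textbf{Construction.} Attach to each site $x$ a bit $b_x$ and two particles, denoted by $x$ and $x'$. Each particle has a type, a rank, and a trajectory started at $x$, which it follows while it is alive. The data of different sites are independent. The initial configuration $\omega$ is built in one of three ways.
\begin{itemize}
\item If $p<1$, then $b_x$ is Bernoulli$(p)$, and $\omega$ contains the particle $x$ when $b_x=1$. The particle $x'$ is not used.
\item For $A+B\to\emptyset$ with $p=1$ in Section \ref{s:vac}, the particle $x$ has type $A$ and $x'$ has type $B$. The configuration $\omega$ contains $x$ when $b_x=1$, and $x'$ otherwise.
\item In Sections \ref{s:full} and \ref{s:fast}, the particles $x$ and $x'$ are i.i.d., and $\omega$ consists of all unprimed particles.
\end{itemize}
Let $\F_t$ be generated by the bits, types and ranks, and by all trajectories up to time $t$. Almost surely no two trajectories jump at the same time. Write $\omega^{x,0}$, $\omega^{x,1}$ and $\omega^{x,2}$ for the configurations that agree with $\omega$ outside $x$ and have at $x$ nothing, the particle $x$, and the particle $x'$, respectively.

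Let $N(z)$ be the total number of jumps out of $z$ made by living particles in the system started from $\omega$. For site recurrence it suffices to prove that $N(z)=\infty$ almost surely for every $z$.

\begin{lemma}\label{l:one}
The system is well defined as a limit of finite systems. If two initial configurations differ by the presence of one particle, then at each time $t$ exactly one particle $c_t$ is alive in one system and not in the other. When $c_t$ changes, the old and new particles are at the same site.

For $A+B\to\emptyset$, each such change alters either both or neither of the following: the type of $c_t$, and the system in which it is alive.
\end{lemma}

\begin{proof}
We begin with finite configurations and argue by induction over the jumps. Suppose that $c$ is alive only in the first system. A jump has different effects in the two systems only in the following cases.
\begin{itemize}
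\item The particle $c$ jumps and annihilates with a particle $e$. Then $e$ is alive only in the second system.
\item Another particle $a$ jumps and annihilates with $c$ in the first system. If $a$ annihilates with some $e$ in the second system, then $e$ is alive only in the first. Otherwise $a$ is alive only in the second.
\end{itemize}
All the claims about $c_t$ can be read off from these cases. The position of $c_t$ moves only when $c_t$ itself jumps, so its number of jumps up to time $T$ is dominated by a Poisson$(T)$ variable.

For an infinite configuration, add the particles one at a time. Adding a particle at $y$ changes the lifetime of the particle from $x$, truncated at $T$, only if the latter is $c_t$ for some $t\le T$. In that case it or the discrepancy has made at least $\operatorname{dist}(x,y)/2$ jumps. These probabilities are summable in $y$, because balls grow at most exponentially. By the Borel--Cantelli lemma, every truncated lifetime is eventually constant. The same bound shows that the limit does not depend on the order of addition.

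Only finitely many trajectories meet a given ball before time $T$. Hence the limit obeys the rules of the system. Moreover, the discrepancy stays in a large ball up to time $T$ with high probability, uniformly along the approximation, so its properties pass to the limit.
\end{proof}

\noindent\textbf{Tracers.} We call $c_t$ the \emph{carrier} and its position the \emph{tracer}. A tracer jumps exactly when its carrier does, to a neighbor that is uniform given the past. Two tracers at different sites have different carriers, so they cannot jump simultaneously.

Let $X^x$ be the tracer between $\omega^{x,0}$ and $\omega^{x,1}$, and let $X^{x'}$ be the tracer between $\omega^{x,0}$ and $\omega^{x,2}$. We will use the following consequence of Lemma \ref{l:one}:
\begin{equation}\label{e:twins}
\begin{gathered}
\text{if the carriers of $X^x$ and $X^{x'}$ differ, then each of them is alive}\\
\text{in exactly one of the systems started from $\omega^{x,1}$ and $\omega^{x,2}$.}
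\end{gathered}
\end{equation}

A priori, a tracer could be handed to slower and slower carriers and stop moving. Condition (S) rules this out.

\begin{lemma}\label{l:move}
Almost surely, a tracer makes infinitely many jumps.
\end{lemma}

\begin{proof}
Fix $T$, let $z$ be the position of the tracer at time $T$, and let $\tau$ be the time of its next jump. Write $v_t$ for the rate of the carrier. Then
\[
\E\int_T^\tau v_t\,dt=\P(\tau<\infty)\le1 .
\]
Call a particle slow if its rate is less than $r_0$. By (S), a living slow particle is alone at its site. By the cases in the proof of Lemma \ref{l:one}, a slow particle can therefore become the carrier during $(T,\tau)$ only by jumping onto $z$. Such a particle is alive in both systems before it jumps, so at any time there are at most $\Delta$ candidates.

A candidate of rate $u<v_t$ jumps onto $z$ at rate at most $u$. In doing so, it increases $Y_t=\max\{\log(r_0/v_t),0\}$ by at most $\log(v_t/u)$. Since $u\log(v/u)\le v$, the upward jumps of $Y$ during $(T,\tau)$ have expected sum at most $\Delta$. Thus $v_t$ is almost surely bounded away from zero on $[T,\tau)$. Its integral is finite, so $\tau<\infty$.
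\end{proof}

It follows that the successive positions of a tracer after any stopping time form a simple random walk, conditionally on the past.

\bigskip

\noindent\textbf{The Green function.} Let $P$ be the transition matrix of simple random walk. For $s\in(0,1)$, set
\[
n=\frac1{1-s},\qquad g(x,z)=\sum_{k\ge0}s^kP^k(x,z).
\]
We will let $s\uparrow1$. Constants $c,C>0$ never depend on $s$. The function $\bar g(x,z)=g(x,z)/\deg z$ is symmetric, and
\begin{equation}\label{e:green}
\sum_z g(x,z)=n,\qquad \frac n\Delta\le\sum_x g(x,z)\le\Delta n,\qquad \max\{1,g(x,z)\}\le g(z,z).
\end{equation}

Let $X$ be a tracer started at $x$. Give a jump of $X$ the weight $s^k$ if it is preceded by $k$ jumps of $X$. Let $w_t$ be the weight of the first jump after time $t$. Let $L_t(z)$ be the total weight of the jumps out of $z$ up to time $t$, and put $L(z)=L_\infty(z)$. Since $g(y,z)=\one_{y=z}+s\sum_{y'}P(y,y')g(y',z)$, the process
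\begin{equation}\label{e:M}
M_t(z)=L_t(z)+w_t\,g(X_t,z)
\end{equation}
is a martingale, which changes only when $X$ jumps. It satisfies $\sum_zM_t(z)=n$ and converges to $L(z)$. Expanding the square and using $s^{k+l}\le s^ks^{l-k}$ for $k\le l$, we get
\begin{equation}\label{e:L}
\E L(z)=g(x,z),\qquad \E L(z)^2\le2g(x,z)g(z,z).
\end{equation}

\subsection{Two tracers}

The next lemma holds however the speeds of the two tracers depend on each other.

\begin{lemma}\label{l:two}
Let $X$ and $Y$ be tracers started at $x$ and $y$. Let $\tau$ be the first time at which they are at the same site, and set $\kappa=w^X_\tau w^Y_\tau\one_{\tau<\infty}$. Then
\begin{align}
\E\big[\kappa\,\bar g(X_\tau,X_\tau)\big]&\le\bar g(x,y),\label{e:meet}\\
\E\big[L^X(z)L^Y(z)\big]&\le g(x,z)g(y,z)+2g(z,z)\,\E\big[\kappa\, g(X_\tau,z)\big].\label{e:pair}
\end{align}
The same bounds hold conditionally on the past if both tracers are restarted at a stopping time, with their weights reset to $1$.
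\end{lemma}

\begin{proof}
Up to and including time $\tau$, the tracers do not jump together. For $u\ne v$ we have $s\sum_{u'}P(u,u')\bar g(u',v)=\bar g(u,v)$, and by symmetry the same holds in the second variable. Hence $w^X_tw^Y_t\bar g(X_t,Y_t)$, stopped at $\tau$, is a non-negative martingale. This gives \eqref{e:meet}.

For the same reason, $M^X_t(z)M^Y_t(z)$, stopped at $\tau$, is a bounded martingale. Therefore
\[
\E\big[L^X(z)L^Y(z)\big]=g(x,z)g(y,z)+\E\big[\operatorname{Cov}\big(L^X(z),L^Y(z)\mid\F_\tau\big);\,\tau<\infty\big].
\]
By \eqref{e:L}, the conditional variance of $L^X(z)$ is at most $2(w^X_\tau)^2g(X_\tau,z)g(z,z)$, and similarly for $Y$. The Cauchy--Schwarz inequality yields \eqref{e:pair}.
\end{proof}

\section{Systems with vacancies or two species}\label{s:vac}

In this section we prove Theorems \ref{t:uni}(a) and \ref{t:all}. Fix a site $o$, write $L^x$ for the function $L$ of the tracer $X^x$, and define
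\[
Z=\sum_{x\in V}L^x(o).
\]
We write $\kappa_{xy}$ for the variable $\kappa$ of the pair $X^x,X^y$. We first bound the second moment of $Z$ in the two settings, and then show that such a bound implies recurrence.

Recall that a random rooted graph $(G,o)$ is unimodular if it satisfies the mass transport principle
\[
\E\sum_zF(G,o,z)=\E\sum_xF(G,x,o)
\]
for every non-negative measurable $F$ that is invariant under isomorphisms \cite{AL}.

\begin{lemma}\label{l:uni}
If $(G,o)$ is unimodular, then $\E[Z^2/g(o,o)]\le3\Delta n^2$. This does not use \textup{(V)}, and it also holds for the tracers $X^{x'}$.
\end{lemma}

\begin{proof}
Let $F(G,x,z)=\sum_y\E[L^x(z)L^y(z)\mid G]/g(z,z)$. By \eqref{e:meet} and \eqref{e:green}, we have $\E[\kappa_{xy}\mid G]\le\Delta g(x,y)$. Then \eqref{e:pair} gives
\[
\sum_zF(G,x,z)\le\sum_{y,z}g(x,z)g(y,z)+2n\sum_y\Delta g(x,y)\le3\Delta n^2.
\]
Since $\sum_xF(G,x,o)=\E[Z^2\mid G]/g(o,o)$, the mass transport principle concludes the proof.
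\end{proof}

\begin{lemma}\label{l:equal}
If $r$ is constant, then $\E Z^2\le Cg(o,o)n^2$, where $C$ depends only on $\Delta$.
\end{lemma}

\begin{proof}
Rescale time so that $r=1$. Until they meet, two tracers then move as independent rate-one walks. If $S^x$ is such a walk from $x$ and $a_t$ is its number of jumps, then
\[
\sum_x\E\big[s^{a_t};S^x_t=z\big]=\sum_k e^{-t}\frac{(st)^k}{k!}\sum_xP^k(x,z)\le\Delta e^{-t/n}.
\]
Two tracers first meet at $z$ either because both start there, or because one is at $z$ while the other jumps there from a neighbor. Hence
\[
\sum_{x,y}\E\big[\kappa_{xy};X^x_\tau=z\big]\le1+2\Delta\int_0^\infty\Delta^2e^{-2t/n}\,dt=1+\Delta^3n .
\]
Summing \eqref{e:pair} over $x$ and $y$, we obtain
\[
\E Z^2\le\Delta^2n^2+2g(o,o)(1+\Delta^3n)\Delta n.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:crit}
Let $G$ be a fixed graph and assume \textup{(V)}. Suppose that $G$ is recurrent, or that $G$ is transient and $\liminf_{s\uparrow1}n^{-2}\E Z^2<\infty$. Then $N(o)=\infty$ almost surely.
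\end{lemma}

\begin{proof}
Let $q=\min\{\P(b_x=0),\P(b_x=1)\}>0$. The tracer $X^x$ and its carrier do not depend on $b_x$. We claim that, at each time, the carrier is alive in the system started from $\omega$ for one of the two values of $b_x$.

For $p<1$ this is the definition of the carrier. Consider $A+B\to\emptyset$ with $p=1$. By Lemma \ref{l:one}, the carrier of $X^x$ is either an $A$ that is dead, or a $B$ that is alive, in the system started from $\omega^{x,0}$. For $X^{x'}$ the roles of $A$ and $B$ are reversed. The two carriers thus always differ, and \eqref{e:twins} proves the claim.

Suppose that $G$ is recurrent. Let $\mathcal A$ be an event that depends on the data of finitely many sites, and let $x$ be none of these sites. The tracer $X^x$ leaves $o$ infinitely often, so $N(o)=\infty$ for at least one value of $b_x$. Therefore
\[
\P(\mathcal A\cap\{N(o)=\infty\})\ge q\,\P(\mathcal A).
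\]
By approximation this holds for every event $\mathcal A$. Taking $\mathcal A=\{N(o)<\infty\}$ gives the result.

Now suppose that $G$ is transient. Let $Z_T$ be the part of $Z$ that comes from jumps made after time $T$ by particles alive in the system started from $\omega$. The expected number $C_T$ of jumps out of $o$ made by all the tracers $X^x$ before time $T$ is finite, by the Poisson bound in Lemma \ref{l:one}. The claim, \eqref{e:green} and \eqref{e:L} give $\E Z_T\ge q(n/\Delta-C_T)$. Hence, for large $n$,
\[
\P(\text{a living particle leaves $o$ after time $T$})\ge\frac{(\E Z_T)^2}{\E Z^2}\ge\frac{q^2(n/\Delta-C_T)^2}{\E Z^2}.
\]
Letting $s\uparrow1$ along a suitable sequence gives a positive lower bound that does not depend on $T$. Thus $\P(N(o)=\infty)>0$.

Finally, resampling the data of one site changes $N(o)$ by at most the number of jumps out of $o$ made by two tracers. This number is finite by transience. So the event $\{N(o)=\infty\}$ is almost surely unchanged when finitely many sites are resampled, and Kolmogorov's zero--one law applies.
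\end{proof}

\begin{proof}[Proof of Theorems \ref{t:uni}(a) and \ref{t:all}]
On a transient graph, $g(o,o)$ stays bounded as $s\uparrow1$. Theorem \ref{t:all} therefore follows from Lemmas \ref{l:equal} and \ref{l:crit}.

In the unimodular case, Lemma \ref{l:uni} and Fatou's lemma show that
\[
\liminf_{s\uparrow1}n^{-2}\E[Z^2\mid G]<\infty
\]
almost surely on the event that $G$ is transient. Lemma \ref{l:crit} gives $N(o)=\infty$ almost surely. By mass transport, a property that holds almost surely at the root holds almost surely at every site \cite[Lemma 2.3]{AL}.
\end{proof}

\section{The fully occupied case}\label{s:full}

In this section $p=1$ and $G$ is transitive and unimodular. Then $g$ is symmetric, and $\gamma=g(z,z)$ does not depend on $z$. We treat transient graphs and $\Z^2$ first, and $\Z$ at the end.

Recall that now $x'$ is an independent copy of $x$ and $\omega=\omega^{x,1}$. We call $(X^x,X^{x'})$ the \emph{pair} at $x$. It is \emph{active} until the first time at which its two tracers have the same carrier, or one of them jumps onto the site of the other.

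A \emph{step} of the pair is a jump of either tracer at a time just before which the pair is active. The steps are numbered $k=0,1,\dots$, and step $k$ has weight $s^k$. A step is \emph{real} if it is made by a particle alive in the system started from $\omega$.

Set $R=0$ if $G$ is transient, and $R=\lceil n^{1/10}\rceil$ if $G=\Z^2$. Steps with $k\ge R$ are called \emph{counted}. Let $\Lambda^x(z)$ be the total weight of the counted steps of the pair at $x$ out of $z$, and define
\[
H(z)=\sum_x\Lambda^x(z),\qquad m=\E H(o).
\]
On $\Z^2$ we use three standard estimates \cite{LL}. For large $n$:
\begin{itemize}
\item $c\log n\le\gamma\le C\log n$;
\item $g(0,w)\ge c\gamma$ for $|w|\le R$, by the local central limit theorem, where $|\cdot|$ is the graph distance to $0$;
\item the walk makes no return to its starting point in $R$ steps with probability at most $C/\log R\le C/\gamma$.
\end{itemize}

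\begin{lemma}\label{l:first}
For large $n$, we have $cn/\gamma\le m\le n/\gamma$.
\end{lemma}

\begin{proof}
Let $K$ be the number of steps of the pair at $o$. In the system started from $\omega^{o,0}$, the first time at which a living particle lands on $o$ is positive and independent of the data at $o$. If the particle $o$ jumps before this time, then $K\ge1$. Hence $c_0=\P(K\ge1)>0$.

After the first step, the pair is active for exactly as long as its tracers are at different sites. During this period $s^kg(X^o,X^{o'})$, with $k$ the number of steps made so far, is a bounded martingale, as in Lemma \ref{l:two}. Its final value is $s^K\gamma$, where $s^\infty=0$. Thus
\[
\gamma\,\E[s^K\mid K\ge1]=s\sum_yP(o,y)g(y,o)=\gamma-1 .
\]
The expected total weight of all steps is therefore $n\,\E[1-s^K]=c_0n/\gamma$. By mass transport, $c_0n/\gamma-R\le m\le c_0n/\gamma$.
\end{proof}

\begin{lemma}\label{l:second}
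If $G$ is transient or $G=\Z^2$, then $\E H(o)^2\le Cn^2/\gamma^2$ for large $n$.
\end{lemma}

\begin{proof}
The weight of a step is at most its weight as a jump of the tracer that makes it. If $G$ is transient, then $\gamma$ is bounded, and the claim follows from Lemma \ref{l:uni} applied to both families of tracers.

Let $G=\Z^2$, and let $B(y)$ be the ball of radius $R$ around $y$. The strong Markov property gives $g(u,y)\ge g(u,w)g(w,y)/\gamma$. Hence
\begin{equation}\label{e:harnack}
g(u,w)\le Cg(u,y)\qquad\text{for all $u$ and all $w\in B(y)$.}
\end{equation}

If the pair at $x$ is still active after making $R$ steps, we say that it \emph{matures}, and let $\iota_x$ be the time of the last of these steps. Otherwise we set $\iota_x=\infty$. While the pair is active and immature, its tracers are in $B(x)$. All counted steps come after $\iota_x$.

Let $U$ be one of the tracers of the pair at $0$, restarted at $\iota_0$. Let $W$ be one of the tracers of the pair at $y$, restarted at $\iota_y$. Put
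\[
J=\sum_zL^U(z)L^W(z),
\]
with $J=0$ unless both pairs mature. By mass transport, $\E H(0)^2=\sum_{y,z}\E[\Lambda^0(z)\Lambda^y(z)]$. It is thus enough to prove $\sum_y\E J\le Cn^2/\gamma^2$ for each of the four choices of $U$ and $W$.

By \eqref{e:L} and the Cauchy--Schwarz inequality, $\E J\le2\gamma n$. The sites with $|y|\le2R$ therefore contribute at most $CR^2\gamma n=o(n^2/\gamma^2)$. For $|y|>2R$ we will show that
\begin{equation}\label{e:goal}
\E[J;\,\iota_0\le\iota_y]\le\frac C{\gamma^2}\Big(\sum_zg(0,z)g(y,z)+ng(0,y)\Big).
\end{equation}
By symmetry, the same bound holds on $\{\iota_y\le\iota_0\}$. The expression in parentheses sums over $y$ to $2n^2$, so \eqref{e:goal} proves the lemma.

We first introduce two supermartingales. Suppose that the pair at $x$ is active and immature at time $t$, having made $k$ steps. Let $\pi^x_t$ be the probability that a simple random walk from $X^x_t-X^{x'}_t$ avoids $0$ in its next $R-k$ steps. Set $\pi^x_t=1$ after maturity, and $\pi^x_t=0$ if the pair has become inactive without maturing. Each step of the pair moves the difference of its tracers by a simple random walk step, so it leaves $\pi^x$ unchanged on average. The only other possible change of $\pi^x$ is a drop to zero. Thus $\pi^x$ is a supermartingale, and $\pi^x_0\le C/\gamma$.

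For $t\ge\iota_0$, define
\[
\Phi_t=\sum_zM^U_t(z)g(y,z)+n\,w^U_t\,g(U_t,y).
\]
By \eqref{e:M}, this is a bounded supermartingale that changes only when $U$ jumps.

Now work on the event $\{\iota_0\le\iota_y<\infty\}$, and apply Lemma \ref{l:two} from time $\iota_y$. Here \eqref{e:meet} reads $\gamma\,\E\kappa\le g(U_{\iota_y},W_{\iota_y})$. Summing \eqref{e:pair} over $z$, and adding the part of $L^U$ collected before $\iota_y$, we obtain
\begin{equation}\label{e:a}
\E[J\mid\F_{\iota_y}]\le\sum_zM^U_{\iota_y}(z)\,g(W_{\iota_y},z)+2n\,w^U_{\iota_y}\,g(U_{\iota_y},W_{\iota_y})\le C\Phi_{\iota_y}.
\end{equation}
The last inequality uses \eqref{e:harnack}.

On the event $\{\iota_0\le\iota_y,\ \iota_0<\infty\}$, let $\rho$ be the minimum of $\iota_y$ and the first time after $\iota_0$ at which $U$ is in $B(y)$. If $U_\rho\in B(y)$, then $g(U_\rho,y)\ge c\gamma$. In this case, for every $t\ge\rho$,
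\[
\Phi_t\le\sum_zL^U_\rho(z)g(y,z)+2n\gamma\,w^U_\rho\le C\Phi_\rho,
\]
because the function $M^U_t-L^U_\rho$ is non-negative and has total mass $nw^U_\rho$. Whichever way $\rho$ is attained, it follows that
\begin{equation}\label{e:b}
\E[\Phi_{\iota_y};\,\iota_y<\infty\mid\F_\rho]\le C\pi^y_\rho\Phi_\rho\qquad\text{on }\{\rho<\infty\}.
\end{equation}

Between $\iota_0$ and $\rho$, the tracer $U$ jumps only from outside $B(y)$. None of its jumps then coincides with a step of the pair at $y$. So $\pi^y\Phi$ is a supermartingale on this interval, and
\begin{equation}\label{e:c}
\E[\pi^y_\rho\Phi_\rho;\,\rho<\infty\mid\F_{\iota_0}]\le\pi^y_{\iota_0}\Phi_{\iota_0}\le C\pi^y_{\iota_0}\Big(\sum_zg(0,z)g(y,z)+ng(0,y)\Big).
\end{equation}
Here we used $U_{\iota_0}\in B(0)$ and \eqref{e:harnack}.

Finally, the balls $B(0)$ and $B(y)$ are disjoint, so $\pi^0\pi^y$ is a supermartingale up to time $\iota_0\wedge\iota_y$. Since $\pi^0_{\iota_0}=1$,
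\begin{equation}\label{e:d}
\E[\pi^y_{\iota_0};\,\iota_0\le\iota_y,\ \iota_0<\infty]\le\pi^0_0\pi^y_0\le C/\gamma^2 .
\end{equation}
Combining \eqref{e:a}--\eqref{e:d} gives \eqref{e:goal}.
\end{proof}

The zero--one law of Section \ref{s:vac} relied on transience. To cover $\Z^2$ as well, we reach probability one through a weak limit.

\begin{lemma}\label{l:limit}
If $G$ is transient or $G=\Z^2$, then $N(o)=\infty$ almost surely.
\end{lemma}

\begin{proof}
Let $H^*(o)$ be the part of $H(o)$ that comes from real steps. By Lemmas \ref{l:first} and \ref{l:second}, the variables $H(o)/m$ and $H^*(o)/m$ are bounded in $L^2$, and $m/\gamma\to\infty$. Choose a sequence $s\uparrow1$ along which they converge weakly, to $h(o)$ and $h^*$ respectively. By transitivity, $H(z)/m$ converges weakly for every $z$. The limits $h(z)$ form an equivariant field of mean $1$.

We first show that $h\equiv1$. Let $I(z)$ be the total weight of the counted steps into $z$. The counted steps of one tracer are consecutive jumps, with decreasing weights that are at most $1$. For this tracer, the absolute differences between incoming and outgoing weight therefore sum over all sites to at most $2$. By mass transport,
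\[
\E|I(z)-H(z)|\le4 .
\]
Also by mass transport, the steps made before a time $T$ contribute at most a constant $C_T$ to $\E H(z)$ and to $\E I(z)$. This is because a tracer makes finitely many jumps before $T$ in expectation.

The destination of each step is uniform given the past. So for $\mathcal A\in\F_T$,
\[
\Big|\E[\one_{\mathcal A}H(z)]-\sum_yP(y,z)\,\E[\one_{\mathcal A}H(y)]\Big|\le4+2C_T .
\]
Divide by $m$ and pass to the limit. Since $T$ and $\mathcal A$ are arbitrary and $P$ is symmetric, $h(z)=\sum_yP(z,y)h(y)$ almost surely. All the $h(z)$ have the same second moment, so
\[
\sum_yP(z,y)\,\E\big[(h(z)-h(y))^2\big]=0 .
\]
Hence $h(z)$ does not depend on $z$ and is invariant under automorphisms. By ergodicity of the i.i.d.\ data, it equals $1$.

Next, let $\mathcal A$ depend on the data of a finite set $S$ of sites. For $x\notin S$, exchanging the particles $x$ and $x'$ preserves the probability measure, the event $\mathcal A$, and the steps of the pair at $x$. By \eqref{e:twins}, it exchanges the real steps of this pair with the others. So the real steps account for exactly half of $\E[\one_{\mathcal A}\Lambda^x(o)]$. The sites $x\in S$ contribute at most $2\gamma|S|=o(m)$ to $\E H(o)$. Therefore
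\[
\E[\one_{\mathcal A}h^*]=\tfrac12\E[\one_{\mathcal A}h(o)]=\tfrac12\P(\mathcal A),
\]
and so $h^*=1/2$ almost surely.

Finally, let $\mathcal B$ be the event that no living particle leaves $o$ after time $T$. Then $\E[\one_{\mathcal B}H^*(o)]\le C_T$, so $\E[\one_{\mathcal B}h^*]=0$. Thus $\P(\mathcal B)=0$ for every $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:uni}(b)]
The case $p<1$ is contained in part (a). By Lemma \ref{l:limit}, only $G=\Z$ with $p=1$ remains, and here parity is enough.

Suppose that $\P(N(0)<\infty)>0$. By ergodicity, almost surely every site lies between two sites $a<b$ with $N(a),N(b)<\infty$. After some time no living particle leaves $a$ or $b$, so none enters the interval $(a,b)$. Each of the finitely many particles inside makes finitely many further jumps, because its trajectory reaches $\{a,b\}$. Hence $N(z)<\infty$ for all $z$.

Let $f(z)$ be the total number of crossings of the edge $\{z,z+1\}$. The site $z$ starts with one particle and is eventually empty, and the particles removed at $z$ are removed in pairs. So $f(z-1)+f(z)$ is odd. The event $\{f(0)\text{ is even}\}$ then has probability $1/2$ and is invariant under the shift by $2$. This contradicts ergodicity.
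\end{proof}

\section{Unbounded rates}\label{s:fast}

We now return to the setting of Theorem \ref{t:main}: $G=\Z^d$, every site is occupied, all particles react, and the rates have an arbitrary law $\nu$ on $(0,\infty)$. In the proof of Theorem \ref{t:uni}(b) for $p=1$, the bound $r\le1$ served only two purposes. It gave the construction in Lemma \ref{l:one}, and it showed that a tracer makes finitely many jumps before time $T$ in expectation. We recover both facts by showing that very fast particles are removed almost at once.

An \emph{approximating system} has the particle $x$ or $x'$ at every site $x$, except for at most two empty sites, and all but finitely many of its particles are \emph{frozen}, meaning that they never jump. The finite case of Lemma \ref{l:one} applies to these systems. Fix $T$. We say that a variable has a \emph{light tail} if it exceeds $L$ with probability at most $Ce^{-L^c}$, where $c$ and $C$ depend only on $d$, $\nu$ and $T$.

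\begin{lemma}\label{l:fast}
There are variables $\varrho_x$ with light tails such that, in every approximating system, the particle from $x$ stays within distance $\varrho_x$ of $x$ while it is alive, up to time $T$. Moreover, the number of jumps made up to time $T$ by a tracer between two approximating systems has a light tail.
\end{lemma}

\begin{proof}
Call $x$ \emph{restless} if the trajectory of $x$ or $x'$ jumps during $[0,\delta]$. Choose $\delta<T$ so that this has a small probability $\varepsilon$. Let $\ell_x$ be the largest size of a finite connected set $S\ni x$ that contains at least $|S|/2-1$ restless sites. There are at most $(2de)^j$ connected sets of size $j$ containing $x$. For $\varepsilon$ small enough,
\[
\P(\ell_x\ge L)\le\sum_{j\ge L}(4de)^j\varepsilon^{j/2-1}\le Ce^{-L}.
\]

In an approximating system, let $D$ be the set of sites that are restless, are initially empty, or whose particle is removed by time $\delta$. The set $D$ differs from the set of restless sites by a finite set, so its components are finite. Up to time $\delta$, a moving particle stays in its component of $D$: if it lands on a site that is not restless, the particle of that site is then dead or absent.

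A moving particle removes at most one other particle. Hence a component $S$ contains at least $|S|/2-1$ restless sites. In particular, up to time $\delta$, the particle from $x$ stays within distance $\ell_x$ of $x$ while it is alive.

Call a particle from $x$ \emph{confined} if its trajectory stays within distance $\ell_x$ of $x$ up to time $\delta$. Only confined particles can be alive and unfrozen at time $\delta$. Let $\bar r_x$ be the largest rate of a confined particle from $x$, or $0$ if there is none. Simple random walk stays within distance $k$ for $j$ steps with probability at most $Ce^{-cj/k^2}$. Splitting according to whether $\ell_x\ge L^{1/4}$, we see that $\bar r_x$ has a light tail.

Let $\varrho_x$ be $\ell_x$ plus the number of jumps made during $[\delta,T]$ by the trajectories of the confined particles from $x$. Given $\F_\delta$, this number is Poisson with mean at most $2T\bar r_x$. This proves the first claim.

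Now consider a tracer started at $y$, and take $D$ for the system in which $y$ is empty. Suppose that, before time $\delta$, the tracer jumps out of a site that is neither restless nor initially empty in that system. The particle of that site is not the carrier, and it is dead in the system where the carrier is alive. It is therefore dead in both systems, and the site belongs to $D$. Thus the tracer stays within distance $\ell_y$ of $y$ up to time $\delta$. By the same estimate for simple random walk, its number of jumps up to time $\delta$ has a light tail.

It remains to treat the interval $[\delta,T]$. By a union bound, outside an event of probability at most $Ce^{-L^c}$ we have
\[
\ell_y\le L,\qquad \bar r_x\le\sqrt L\ \text{ for }|x-y|\le4L,\qquad \varrho_x<|x-y|/2\ \text{ for }|x-y|>4L .
\]
When these bounds hold, the tracer stays within distance $2L$ of $y$ during its first $L$ jumps after time $\delta$. Its carriers in this period then start within distance $4L$ of $y$, so they jump at rate at most $\sqrt L$. The probability of making $L$ jumps in time $T$ at such rates is exponentially small in $L$.
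\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Start from $\omega$, or from one of the configurations $\omega^{z,i}$, with all particles frozen, and unfreeze them one at a time. Unfreezing the particle at $y$ amounts to deleting a frozen particle and adding a mobile one. It changes the lifetime of the particle from $x$, truncated at $T$, only if one of two tracers started at $y$ comes within distance $\varrho_x$ of $x$. By Lemma \ref{l:fast}, the probability of this is summable in $y$.

As in Lemma \ref{l:one}, the truncated lifetimes are eventually constant, and their limits do not depend on the order of unfreezing. By the first claim of Lemma \ref{l:fast}, only finitely many particles can be alive in a given ball before time $T$. So the limit obeys the rules of the system. The tracers also pass to the limit, and their numbers of jumps up to time $T$ keep their light tails.

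Condition (S) holds because all particles react. Lemmas \ref{l:move}, \ref{l:two} and \ref{l:uni}, and all of Section \ref{s:full}, now apply without change. They show that $N(z)=\infty$ almost surely for every $z$.
\end{proof}

\end{document}
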